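\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lik}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}
\title{Information Limits of Single-Community Recovery with Arbitrary Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A community of $K$ nodes is hidden in a weighted graph on $n$ nodes, and every node carries side information. We characterize weak and exact recovery with no assumption on the edge distributions, the side information, or $K$. Both limits are governed by the sums of log-likelihood ratios that touch subsets of the community, compared with the price $\nu=\log\frac{n-K}{K}$ per node. The optimal fraction of errors is determined up to a bounded shift of $\nu$. The exact recovery threshold is determined up to a shift of $\log\log n+O(1)$, and this term cannot be reduced. For unweighted graphs we obtain an explicit weak recovery threshold. It depends on the whole lower tail of the side information, not only on its mean. When $K$ is polynomial in $n$ and the edge log-likelihood ratio is bounded below, exact recovery is possible if and only if weak recovery is possible and a single-node test makes $o(1)$ errors in expectation, with no gap at the boundary. Counterexamples show that neither hypothesis of this equivalence can be removed.
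\end{abstract}

\section{Introduction}

In the single-community model, pairs of nodes inside a hidden set of size $K$ produce observations with law $P$, and all other pairs produce observations with law $Q$. Hajek, Wu and Xu~\cite{HWX} found the information limits of weak and exact recovery under a regularity assumption that covers Gaussian weights and bounded log-likelihood ratios (LLRs). They observed that their weak recovery criterion can fail for unbounded LLRs, and they left the behavior at the boundary open.

Saad and Nosratinia~\cite{SN} added an observation at each node, with law $V$ inside the community and $U$ outside. They considered unweighted graphs with bounded edge LLR. For side information made of many i.i.d.\ features with bounded LLR, they found both thresholds to first order \cite[Theorems 1, 2]{SN}. When the quality of the features grows with $n$, they gave only necessary conditions for weak recovery \cite[Theorem 3]{SN}. In that setting they treated exact recovery for finite alphabets, one scaling of the graph, and a limited range of LLRs \cite[Theorem 4]{SN}.

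This paper removes these restrictions. Its contributions are as follows.
\begin{itemize}
\item \emph{Weak recovery.} Theorem~\ref{th:weak} gives non-asymptotic upper and lower bounds on the optimal Hamming error for all $n,K,P,Q,U,V$. They match up to a bounded shift of $\nu=\log\frac{n-K}{K}$, whereas \cite{HWX,SN} locate the threshold up to $o(\nu)$. Theorem~\ref{th:formula} evaluates the bounds and gives the limiting error. It shows that the conditions of \cite[Theorem 3]{SN} are not sufficient, and that side information can make the transition continuous.
\item \emph{Exact recovery.} Theorem~\ref{th:exact} locates the threshold for all $K,P,Q,U,V$ up to a shift $\log\log n+O(1)$. Theorem~\ref{th:local} gives a necessary and sufficient condition, valid also at the boundary, when $K$ is polynomial in $n$ and $dQ/dP$ is bounded. Corollary~\ref{co:regime} settles the range left open in \cite[Theorem 4]{SN}.
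\item \emph{Optimality.} One might conjecture that exact recovery is always equivalent to weak recovery together with success of the single-node test. Proposition~\ref{pr:sharp} disproves this. It also shows that the shift in Theorem~\ref{th:exact} is needed.
\end{itemize}

We next describe related work. For the planted bisection model, Mossel, Neeman and Sly~\cite{MNS} characterized exact recovery by a single-node test with no gap at the boundary; Theorem~\ref{th:local} is modeled on their result. Exact recovery with side information for communities of linear size is studied in \cite{SN2,DFF,GJ,ADJP}. In particular, Asadi, Davoodi, Javadi and Parvaresh~\cite{ADJP} showed that the Chernoff parameter must be optimized separately for each outcome of the side information. The quantity in Corollary~\ref{co:chernoff} is their Chernoff--TV divergence, adapted to a small community.

Without side information, all-or-nothing transitions are known for sparse Gaussian models~\cite{BMR,NZ} and for planted subgraphs~\cite{MNSSZ}. Hou and Liu~\cite{HL} treat weighted planted structures under a stability condition on R\'enyi divergences. Huleihel~\cite{Hul} treats exact recovery of general subgraphs with constant edge probabilities. Closest to Theorem~\ref{th:weak} is the work of Lee, Pernice, Rajaraman and Zadik~\cite{LPRZ}. They express the limiting mean squared error for a dense planted subgraph, with $P=\mathrm{Bern}(1)$, through a densest-subgraph decomposition. The sets $S_\theta$ below are an analogue of that decomposition with random weights. Like \cite{MNSSZ,LPRZ}, we use posterior sampling and a form of the planting trick~\cite{AC}. The comparison of maximizers in Appendix~\ref{ap:weak} is the standard lattice argument of~\cite{Top}.

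\section{System Model and Definitions}

Let $2\le K<n$, and let $C^*$ be a uniformly random $K$-subset of $[n]$. Given $C^*$, the following observations are independent. For each pair $\{i,j\}$, $G_{ij}$ has law $P$ if $i,j\in C^*$ and law $Q$ otherwise. For each node $i$, $y_i$ has law $V$ if $i\in C^*$ and law $U$ otherwise. The four laws are arbitrary and known, and they may depend on $n$. An \emph{unweighted graph} has $P=\mathrm{Bern}(p)$ and $Q=\mathrm{Bern}(q)$ with $p\ge q>0$. A vector of features, as in~\cite{SN}, is a special case of $y_i$.

Using densities with respect to $P+Q$ and $U+V$, define the LLRs
\[
W_{ij}=\log\frac{dP}{dQ}(G_{ij}),\qquad Z_i=\log\frac{dV}{dU}(y_i),
\]
with values in $[-\infty,\infty]$. Generic copies are written $W$ and $Z$. We have $\E_Pe^{-W}\le1$ and $\E_Qe^{W}\le1$, and likewise for $Z$. We write $Z(A)$ for the sum of $Z_i$ over $A$, $W(A)$ for the sum over pairs inside $A$, and $W(A,A')$ for the sum over pairs joining disjoint sets $A,A'$. Put
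\[
\nu=\log\frac{n-K}{K},\qquad R=\min_{\hat C}\frac{\E|\hat C\triangle C^*|}{K},
\]
where the minimum is over all estimators. \emph{Weak recovery} is possible if $R\to0$ as $n\to\infty$. This is equivalent to the version with convergence in probability~\cite{HWX}. \emph{Exact recovery} is possible if some estimator satisfies $\Prob(\hat C=C^*)\to1$.

\begin{definition}
For $S\subseteq C^*$ and $\theta\in\mathbb R$, let
\[
J(S)=Z(S)+W(S)+W(S,C^*\setminus S),\qquad F_\theta(S)=\theta|S|-J(S).
\]
Let $S_\theta$ be a maximizer of $F_\theta$, with ties broken by any fixed rule, and put
\[
\sigma(\theta)=\frac{\E|S_\theta|}{K},\qquad \Xi(\theta)=\sum_{\emptyset\ne S\subseteq C^*}e^{F_\theta(S)} .
\]
\end{definition}

Thus $J(S)$ is the evidence that $S$ belongs to the community. These quantities involve only $K$ i.i.d.\ samples from $V$ and $\binom K2$ i.i.d.\ samples from $P$.

\begin{definition}
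Let $d=-\log\int\sqrt{dP\,dQ}$ and $h=(K-1)d$. Let $L_k=Z+W_1+\dots+W_k$ be the LLR of $\mu_1=V\otimes P^{\otimes k}$ against $\mu_0=U\otimes Q^{\otimes k}$. Put
\[
B_k(\theta)=K\,\E_{\mu_1}\min\{1,e^{\theta-L_k}\}=K\int\min\{d\mu_1,e^\theta d\mu_0\},\qquad B=B_{K-1}(\nu).
\]
\end{definition}

Since $Ke^\nu=n-K$, the number $B$ is the expected number of errors of the best test, when each node is tested using its side information and its edges to $K-1$ known members.

\section{Information Limits}

\subsection{Weak Recovery}

\begin{theorem}\label{th:weak}
For all $n,K,P,Q,U,V$ and all $t>0$,
\begin{equation}\label{eq:weak}
\sigma(\nu-t)-\frac3t\le R\le\sigma(\nu+t)+\frac7t .
\end{equation}
Hence weak recovery is possible if $\sigma(\nu+t)\to0$ for every fixed $t>0$, and only if $\sigma(\nu-t_n)\to0$ for every sequence $t_n\to\infty$.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:weak}.
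\end{proof}

\begin{remark}
No single value of $t$ suffices in the sufficient condition. Let $K\to\infty$, $K=o(n)$, $P=Q$, and $Z=\nu+c$ almost surely under $V$, with $c>0$ fixed. Then $\sigma(\nu+t)=0$ for $t<c$. However, about $e^{-c}K$ outside nodes have the same LLR as the members, so $R\to e^{-c}$.
\end{remark}

When no single edge dominates, $\sigma$ can be evaluated. The two limits assumed below always exist along a subsequence, because $V(Z<-x)\le e^{-x}$.

\begin{theorem}\label{th:formula}
Let $K\to\infty$, $K=o(n)$ and $D=D(P\|Q)$. Assume that $W\le w$ almost surely under $P$, for some finite $w=o(\nu+KD)$. Suppose that $KD/\nu\to\gamma\in[0,\infty]$, and that under $V$ the variable $Z/\nu$ converges in distribution to $\xi\in[0,\infty]$. Let $\zeta$ be the quantile function of $\xi$.

If $\gamma=\infty$, then $R\to0$. If $\gamma<\infty$, let $s_-$ and $s_+$ be the smallest and largest maximizers on $[0,1]$ of
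\[
g(s)=s-\gamma\Big(s-\frac{s^2}2\Big)-\int_0^s\zeta(u)\,du .
\]
Then $s_-\le\liminf R\le\limsup R\le s_+$. In particular, weak recovery is possible if
\begin{equation}\label{eq:crit}
\gamma\Big(1-\frac s2\Big)+\frac1s\int_0^s\zeta(u)\,du>1\qquad\text{for all }s\in(0,1],
\end{equation}
and it is impossible if the left side is less than $1$ for some $s$.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:formula}.
\end{proof}

The condition in \cite[Theorems 1, 3]{SN} corresponds to the single value $s=1$. Three examples show the role of the other values.
\begin{enumerate}
\item \emph{Fixed-quality features.} For $M$ i.i.d.\ features with fixed laws $V_1,U_1$ and bounded LLR, $\xi$ is the constant $\beta=\lim MD(V_1\|U_1)/\nu$. Then $R\to0$ if $\gamma/2+\beta>1$, which is \cite[Theorem 1]{SN}. If $\gamma/2+\beta<1$, then $R\to1$.
\item \emph{Partially revealed labels.} Suppose each label is revealed with fixed probability $1-\epsilon\in(0,1)$. Then $R\to0$ if $\gamma(1-\epsilon/2)>1$, and $R\to\epsilon$ if $\gamma(1-\epsilon/2)<1$. Here $D(V\|U)=\infty$, so the conditions of \cite[Theorem 3]{SN} hold in both cases.
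\item \emph{A continuous transition.} Let $V$ be uniform on $[0,2]$. Let $U$ have density $e^{-\nu y}/2$ there, with its remaining mass on an extra symbol. Then $\xi$ is uniform on $[0,2]$, and $R\to(1-\gamma)^+/(2-\gamma)$ for $\gamma<2$.
\end{enumerate}

\begin{remark}
These results give the weak recovery threshold of every unweighted graph with $K\to\infty$ and $K=o(n)$. The hypothesis on $w$ holds if $p/q$ is bounded. It also holds if $Kp\to\infty$, because $D\sim p\log(p/q)$ when $p/q\to\infty$. Suppose instead that $Kp=O(1)$. A member $i$ with no neighbor in $C^*$ has $W_{ij}\le0$ for all $j\in C^*$, so it belongs to $S_\theta$ whenever $Z_i<\theta$. Hence $\sigma(\theta)\ge(1-p)^{K-1}V(Z<\theta)$. By Theorem~\ref{th:weak}, weak recovery is then impossible if $\Prob(\xi<1)>0$. If $\Prob(\xi>1)=1$, the side information alone suffices. So in this case the threshold is \eqref{eq:crit} with $\gamma$ replaced by $0$.
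\end{remark}

\subsection{Exact Recovery}

The same set function determines exact recovery.

\begin{theorem}\label{th:exact}
Let $K,P,Q,U,V$ be arbitrary, and put $\tau=1+\log(1+\min\{h,3\log n\})$. Exact recovery is possible if $\Xi(\nu+\tau)\to0$ in probability. It is possible only if $\Xi(\nu-t_n)\to0$ in probability for every sequence $t_n\to\infty$.
\end{theorem}
\begin{proof}
Appendix~\ref{ap:exact} proves both directions.
\end{proof}

Given weak recovery, the sum over all subsets can be replaced by the single-node quantity $B$.

\begin{theorem}\label{th:local}
Let $K,P,Q,U,V$ be arbitrary. If exact recovery is possible, then weak recovery is possible and $B\to0$. Conversely, if weak recovery is possible, then each of the following implies that exact recovery is possible:
\begin{enumerate}
\item[(a)] $B_{\lfloor(1-\delta)K\rfloor}(\nu)\to0$ for some fixed $\delta\in(0,1)$;
\item[(b)] $K\ge n^\kappa$ for some fixed $\kappa>0$, and $B\log n\to0$;
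\item[(c)] $K\ge n^\kappa$ for some fixed $\kappa>0$, $dQ/dP$ is bounded by a constant, and $B\to0$.
\end{enumerate}
In particular, if $K\ge n^\kappa$ and $dQ/dP$ is bounded, then exact recovery is possible if and only if weak recovery is possible and $B\to0$.
\end{theorem}
\begin{proof}
Necessity is proved in Appendix~\ref{ap:nec} and sufficiency in Appendix~\ref{ap:suff}.
\end{proof}

\begin{remark}
The derivative $dQ/dP$ is bounded for every unweighted graph with $\limsup p<1$, however large $p/q$ is.
\end{remark}

For bounded edge LLR, the exponent of $B$ has a Chernoff form.

\begin{corollary}\label{co:chernoff}
Assume that $|W|$ is bounded by a constant, and let $U,V,K$ be arbitrary. Put $\psi(\lambda)=(K-1)\log\E_Pe^{-\lambda W}$ and
\[
\bar B=K\,\E_V\Big[\inf_{0\le\lambda\le1}e^{\lambda(\nu-Z)+\psi(\lambda)}\Big],
\]
where the infimum is $0$ if $Z=\infty$. Suppose weak recovery is possible. Then exact recovery is possible if $\limsup\frac{\log\bar B}{\log n}<0$, and impossible if $\limsup\frac{\log\bar B}{\log n}>0$.
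\end{corollary}

\begin{corollary}\label{co:regime}
Consider the unweighted graph with $K\sim\rho n/\log n$, $p=a\log^2n/n$ and $q=b\log^2n/n$, where $\rho>0$ and $a>b>0$ are fixed. Let the side information have a fixed finite alphabet, with $V(\ell)=n^{-u_\ell+o(1)}$ and $U(\ell)=n^{-v_\ell+o(1)}$. Put
\[
E^*=\min_\ell\max_{0\le\lambda\le1}\Big\{(1-\lambda)u_\ell+\lambda v_\ell+\rho\big[(1-\lambda)a+\lambda b-a^{1-\lambda}b^\lambda\big]\Big\},
\]
omitting outcomes with $u_\ell=\infty$ or $v_\ell=\infty$. Exact recovery is possible if $E^*>1$ and impossible if $E^*<1$.
\end{corollary}
\begin{proof}
Both corollaries are proved in Appendix~\ref{ap:cor}.
\end{proof}

\begin{remark}
Theorem 4 of~\cite{SN} requires $|u_\ell-v_\ell|<\rho(a-b-b\log\frac ab)$, and the remaining range is left open there. Consider noisy labels with error probability $n^{-\beta}$, where $\beta\ge\rho(a-b-b\log\frac ab)$. For the outcome $(u,v)=(0,\beta)$ the maximum is attained at $\lambda=1$ and equals $\beta$. For $(\beta,0)$ it is at least $\beta$. Thus $E^*=\beta$, and in this range the graph does not improve the exponent.
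\end{remark}

Finally, we show that the extra terms and hypotheses above are needed.

\begin{proposition}\label{pr:sharp}
In each of the following models, weak recovery is possible and $B\to0$, but exact recovery is impossible.
\begin{enumerate}
\item[(i)] A planted clique with $K=\lceil n^{2/3}\rceil$ and no side information, in which $B=1/\log n$ and $\Xi(\nu+\log\log n-t_n)\to0$ for every $t_n\to\infty$.
\item[(ii)] For any $K$ with $\log^2n\le K=n^{o(1)}$, an unweighted graph with bounded LLR and partially revealed labels.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{ap:sharp}.
\end{proof}

By (i), the shift $\tau\le\log\log n+O(1)$ cannot be replaced by $\log\log n-t_n$ for any $t_n\to\infty$. The same example shows that the factor $\log n$ in Theorem~\ref{th:local}(b) is optimal, and that the bound on $dQ/dP$ in (c) cannot be dropped. By (ii), the hypothesis $K\ge n^\kappa$ in (c) cannot be dropped.

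\section{Conclusion}

For arbitrary edge and node observations, both information limits are described by the set function $\theta|S|-J(S)$ near $\theta=\nu$. Its maximizer gives the optimal error fraction, and its partition function gives the exact recovery threshold. We do not decide weak recovery inside the bounded window of Theorem~\ref{th:weak}. Nor do we decide exact recovery inside the window of Theorem~\ref{th:exact}, except through Theorem~\ref{th:local}. The results are information-theoretic, and the belief propagation thresholds of~\cite{SN} are not addressed.

\appendices

\section{Auxiliary Lemmas}\label{ap:aux}

For any $C\subseteq[n]$, let $\Lik(C)$ be the density of the data when the community is $C$. The posterior $\pi$ is proportional to $\Lik$ on $K$-sets. Put $N=1/\pi(C^*)\ge1$. Let $C'$ be drawn from $\pi$, independently of $C^*$ given the data, and put $S'=C^*\setminus C'$. The pairs $(C',\text{data})$ and $(C^*,\text{data})$ have the same law.

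Let $\mathcal I$ be the $\sigma$-field generated by $C^*$ and the observations inside $C^*$. For $S\subseteq C^*$, $C_0=C^*\setminus S$ and $T\subseteq[n]\setminus C^*$,
\[
\frac{\Lik(C_0\cup T)}{\Lik(C^*)}=e^{-J(S)}\Gamma(S,T),\qquad \Gamma(S,T)=e^{Z(T)+W(T)+W(T,C_0)} .
\]
Almost surely both factors are finite, and $\E[\Gamma(S,T)\mid\mathcal I]\le1$. With $s=|S|$ and $\Gamma_S=\sum_{|T|=s}\Gamma(S,T)$, this gives
\begin{equation}\label{eq:post}
\Prob(S'=S\mid C^*,\text{data})=\frac{e^{-J(S)}\Gamma_S}{N},\qquad
\E[\Gamma_S\mid\mathcal I]\le\binom{n-K}{s}\le e^{\nu s}\frac{K^s}{s!}.
\end{equation}
The number of pairs in $C^*$ that meet $S$ is $e(S)=s(K-1)-\binom s2\ge s(K-1)/2$.

\begin{lemma}\label{le:plant}
(a) For each $0\le s\le K$, $\E\big[N^{-1}\sum_{|S|=s}e^{F_\nu(S)}\big]\le1$.
(b) If some estimator has error probability $P_e$, then $\Prob(N\ge2)\le2P_e$.
\end{lemma}
\begin{proof}
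(a) We have $N^{-1}e^{-J(S)}=\Lik(C^*\setminus S)/\sum_{|C|=K}\Lik(C)$. Grouping terms by $C_0=C^*\setminus S$,
\begin{align*}
\E\Big[N^{-1}\sum_{|S|=s}e^{-J(S)}\Big]&=\binom nK^{-1}\sum_{|C_0|=K-s}\int\Lik(C_0)\,\frac{\sum_{C\supseteq C_0}\Lik(C)}{\sum_C\Lik(C)}\\
&\le\binom{n}{K-s}\Big/\binom nK\le\Big(\frac K{n-K}\Big)^s=e^{-\nu s}.
\end{align*}
Here $C$ ranges over $K$-sets, and the integral is over data with nonzero denominator.

(b) $\Prob(N\ge2)\le P_e+\E\big[\pi(\hat C)\mathbf 1\{\pi(\hat C)\le\frac12\}\big]\le P_e+\E[1-\pi(\hat C)]=2P_e$.
\end{proof}

\begin{lemma}\label{le:compare}
For $x\ge0$ and $j\ge0$, and with $d<\infty$ in the last inequality,
\[
B_k(\theta)\le B_k(\theta+x)\le e^xB_k(\theta),\qquad B_{k+j}(\theta)\le B_k(\theta)\le2e^{2jd}B_{k+j}(\theta).
\]
\end{lemma}
\begin{proof}
The first two inequalities are immediate. The third is Jensen's inequality together with $\E_Pe^{-W}\le1$. For the last, use $\min\{ab,a'b'\}\ge\min\{a,a'\}\min\{b,b'\}$ and Le Cam's inequality $\int\min\{dP^{\otimes j},dQ^{\otimes j}\}\ge\frac12e^{-2jd}$ \cite[Lemma 2.3]{Tsy}.
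\end{proof}

\begin{lemma}\label{le:var}
Let $f$ take values in $[0,1]$, and let $X=\sum_{i\in C^*}f(J(\{i\}))$ have mean $x>0$. Then
\[
\Prob(X>0)\ge\frac x{x+2},\qquad\Prob(X\ge x/2)\ge\frac x{4(x+2)} .
\]
\end{lemma}
\begin{proof}
Condition on $C^*$ and put $f_i=f(J(\{i\}))$. Given $W_{ij}$, the variables $f_i$ and $f_j$ are independent with the same conditional mean. So $\mathrm{Cov}(f_i,f_j)=\mathrm{Var}\,\E[f_i\mid W_{ij}]$. The $K-1$ variables $\E[f_i\mid W_{ij}]-\E f_i$, for $j\ne i$, are orthogonal projections of $f_i$ onto mutually orthogonal subspaces. Hence $\sum_{j\neq i}\mathrm{Cov}(f_i,f_j)\le\mathrm{Var}f_i\le\E f_i$, and $\E X^2\le x^2+2x$. The claims follow from the Cauchy--Schwarz and Paley--Zygmund inequalities.
\end{proof}

The next lemma is the main tool for exact recovery. It compares the posterior with that of a problem in which most members have been revealed.

\begin{lemma}\label{le:reveal}
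For $1\le s\le m\le K$,
\[
\Prob(|S'|=s)\le\frac2{s!}\Big[e\,B_{K-m}\Big(\nu+\log\frac Km\Big)\Big]^s .
\]
\end{lemma}
\begin{proof}
Let $A$ be a uniform $(K-m)$-subset of $C^*$, independent of the data and of $C'$ given $C^*$. The posterior of $C^*$ given the data and $A$ is $\pi(\,\cdot\mid C\supseteq A)$. Let $C''$ be a sample from it. Since $\pi(C\mid C\supseteq A)\ge\pi(C)\mathbf 1\{C\supseteq A\}$,
\begin{align*}
\Prob(|C^*\setminus C''|=s)&\ge\Prob(|S'|=s,\ A\subseteq C')\\
&=\Prob(|S'|=s)\binom ms\Big/\binom Ks\ \ge\ \Prob(|S'|=s)\Big(\frac m{eK}\Big)^s .
\end{align*}
Put $\theta=\nu+\log\frac Km=\log\frac{n-K}m$ and
\[
\hat C=A\cup\{i\notin A:\ Z_i+W(\{i\},A)>\theta\}.
\]
Given $C^*$ and $A$, the errors of $\hat C$ at different nodes are independent. Their expected number is
\[
x=\int\min\{m\,d\mu_1,(n-K)\,d\mu_0\}=\frac mKB_{K-m}(\theta),
\]
where $\mu_0,\mu_1$ are taken with $k=K-m$. A union bound over $s$-sets gives $\Prob(|\hat C\triangle C^*|\ge s)\le x^s/s!$. The same bound holds for $|\hat C\triangle C''|$, because $(C'',A,\text{data})$ and $(C^*,A,\text{data})$ have the same law. If $|C^*\triangle C''|=2s$, one of these two distances is at least $s$. Hence $\Prob(|C^*\setminus C''|=s)\le2x^s/s!$, and the lemma follows.
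\end{proof}

\begin{lemma}\label{le:easy}
If $h\ge3\log n$, maximum likelihood errs with probability at most $1/(n-1)$.
\end{lemma}
\begin{proof}
Condition on $C^*$. If $|C|=K$ and $S=C^*\setminus C$ has size $s$, then
\[
\Prob(\Lik(C)\ge\Lik(C^*))\le\int\sqrt{\Lik(C)\Lik(C^*)}\le e^{-2d\,e(S)}\le e^{-hs}.
\]
There are at most $n^{2s}$ such sets $C$. Sum over $s\ge1$.
\end{proof}

By passing to subsequences, we may therefore assume $h<3\log n$ in every sufficiency proof for exact recovery.

\section{Proof of Theorem~\ref{th:weak}}\label{ap:weak}

We first show that $S'$ nearly maximizes $F_\nu$. Put $\Delta=\max_SF_\nu(S)-F_\nu(S')\ge0$ and
\[
X_1=N^{-1}\sum_Se^{F_\nu(S)},\qquad X_2=\sum_Se^{-\nu|S|}\Gamma_S .
\]
By Lemma~\ref{le:plant}, $\E X_1\le K+1\le2^K$. By \eqref{eq:post}, $\E X_2\le2^Ke^K$ and
\[
\E[e^\Delta\mid C^*,\text{data}]\le\frac{e^{\max F_\nu}}{N}\sum_Se^{-\nu|S|}\Gamma_S\le X_1X_2 .
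\]
Jensen's inequality, applied twice, gives
\begin{equation}\label{eq:gap}
\E\Delta\le\log\E X_1+\log\E X_2\le(1+2\log2)K<2.4K .
\end{equation}

Next let $\pi_i$ be the posterior probability that $i\in C^*$. The optimal estimator decides each node separately, so
\[
KR=\E\sum_i\min\{\pi_i,1-\pi_i\}=\E\sum_{i\in C^*}\min\Big\{1,\frac{1-\pi_i}{\pi_i}\Big\}.
\]
The last summand lies between $1-\pi_i$ and $\min\{1,2(1-\pi_i)\}$. Also, $1-\pi_i=\Prob(i\in S'\mid C^*,\text{data})$ for $i\in C^*$. With $S_\pm=S_{\nu\pm t}$, it follows that
\begin{equation}\label{eq:R}
\E|S'|\le KR\le\E|S_+|+2\,\E|S'\setminus S_+| .
\end{equation}

\emph{Lower bound.} From $F_{\nu-t}(S_-)\ge F_{\nu-t}(S')$ we get
\[
t(|S_-|-|S'|)\le F_\nu(S_-)-F_\nu(S')\le\Delta .
\]
Together with \eqref{eq:gap} and \eqref{eq:R}, this gives the left inequality of \eqref{eq:weak}.

\emph{Upper bound.} Let $X_3$ be the maximum of $-W(A,A')$ over disjoint $A,A'\subseteq C^*$. Since $\E_Pe^{-W}\le1$, we have $\E e^{X_3}\le3^K$, and so $\E X_3\le K\log3$. Both $J(S')$ and $J(S_+)$ are finite almost surely. Counting each pair gives
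\[
F_\nu(S'\cup S_+)+F_\nu(S'\cap S_+)=F_\nu(S')+F_\nu(S_+)+W(S'\setminus S_+,S_+\setminus S').
\]
Since $F_{\nu+t}(S'\cup S_+)\le F_{\nu+t}(S_+)$,
\begin{align*}
t|S'\setminus S_+|&\le F_\nu(S_+)-F_\nu(S'\cup S_+)\\
&\le F_\nu(S'\cap S_+)-F_\nu(S')+X_3\le\Delta+X_3 .
\end{align*}
The right side has mean at most $(1+2\log2+\log3)K<3.5K$. Substituting in \eqref{eq:R} completes the proof.

\section{Proof of Theorem~\ref{th:formula}}\label{ap:formula}

Since $\nu\to\infty$, we may assume $w\ge2$. Let $\phi(x)=e^{-x}-1+x$, so that $\E_P\phi(W)\le D$. There is an absolute constant $c_0\ge1$ such that $x^2e^{|x|/w}\le c_0w\phi(x)$ for all $x\le w$. For $x<0$ this follows from $e^{|x|/w}\le e^{|x|/2}$. For $0\le x\le w$ it follows from $\phi(x)\ge\min\{x,x^2\}/e$. Using $e^y\le1+y+y^2e^{|y|}$, we obtain
\begin{equation}\label{eq:mgf}
\E_PW^2\le c_0wD,\qquad\log\E_Pe^{\lambda(W-D)}\le c_0\lambda^2wD\quad(|\lambda|\le1/w).
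\end{equation}
Fix $\epsilon\in(0,1)$ and apply the Chernoff bound with $\lambda=\pm\epsilon/(2c_0w)$. A sum of at most $K^2$ copies of $W$ deviates from its mean by more than $\epsilon K(\nu+KD)$ with probability at most
\[
2\exp\Big(-\frac{\epsilon^2K(\nu+KD)}{4c_0w}\Big)=e^{-\omega(K)} .
\]
A union bound over the $2^K$ subsets shows that, uniformly in $S$,
\[
W(S)+W(S,C^*\setminus S)=D\,e(S)+o_{\Prob}\big(K(\nu+KD)\big).
\]
Also $\E_VZ^-\le1$, so $\sum_{i\in C^*}Z_i^-=o_{\Prob}(K\nu)$.

Let $\theta=\nu\pm\sqrt\nu$. By Theorem~\ref{th:weak}, it suffices to locate $|S_\theta|/K$. If $\gamma=\infty$, then $F_\theta(S_\theta)\ge0$ and $e(S)\ge|S|(K-1)/2$ force $|S_\theta|=o_{\Prob}(K)$.

Now let $\gamma<\infty$. Let $\zeta_n$ be the empirical quantile function of $\{Z_i^+/\nu:i\in C^*\}$. Uniformly in $s\in\{0,1/K,\dots,1\}$,
\[
g_n(s):=\max_{|S|=sK}\frac{F_\theta(S)}{K\nu}=s-\gamma\Big(s-\frac{s^2}2\Big)-\int_0^s\zeta_n(u)\,du+o_{\Prob}(1).
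\]
Since $K\to\infty$, the empirical law converges weakly, in probability, to the law of $\xi$. Realize all the models on one probability space. Every subsequence has a further subsequence along which these convergences hold almost surely. Along it, $\zeta_n\to\zeta$ at every continuity point of $\zeta$.

By Fatou's lemma, $\limsup g_n(s_n)\le g(s)$ whenever $s_n\to s$. Conversely, suppose $g(s)>-\infty$ and $s'<s$. Then the functions $\zeta_n$ are eventually uniformly bounded on $(0,s']$, so $g_n(\lfloor s'K\rfloor/K)\to g(s')$. Moreover, $g(s')\to g(s)$ as $s'\uparrow s$, and $g_n(0)=g(0)=0$. The function $g$ is upper semicontinuous, so it attains its maximum, and $\liminf\max g_n\ge\max g$. Thus every limit point of $|S_\theta|/K$ maximizes $g$.

By bounded convergence, all limit points of $\sigma(\theta)$ lie in $[s_-,s_+]$, and so do those of $R$. Finally, \eqref{eq:crit} says that $g<0$ on $(0,1]$, which gives $s_+=0$. If $g(s)>0$ for some $s$, then $s_->0$.

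\section{Proof of Theorem~\ref{th:exact}}\label{ap:exact}

\emph{Necessity.} By Lemma~\ref{le:plant}(a), $\E[\Xi(\nu-t)/N]\le\sum_{s\ge1}e^{-ts}$ for $t>0$. If exact recovery is possible, then $\Prob(N<2)\to1$ by Lemma~\ref{le:plant}(b). Hence $\Xi(\nu-t_n)\to0$ in probability.

\emph{Sufficiency.} Assume $h<3\log n$, so that $e^\tau=e(1+h)$. Apply Lemma~\ref{le:var} with $f(x)=\min\{1,e^{\nu+\tau-x}\}$. Then $X\le\Xi(\nu+\tau)$ and $\E X=B_{K-1}(\nu+\tau)$. The hypothesis therefore forces $B_{K-1}(\nu+\tau)\to0$.

Let $m=\lceil K/(1+h)\rceil$. Then $\log(K/m)\le\tau$ and $(m-1)d\le2$. By Lemma~\ref{le:compare},
\[
B_{K-m}\Big(\nu+\log\frac Km\Big)\le2e^4B_{K-1}(\nu+\tau)\to0 .
\]
Summing Lemma~\ref{le:reveal} over $s$ gives $\Prob(1\le|S'|\le m)\to0$.

For $s>m$ we have $K^s/s!\le(eK/s)^s\le e^{\tau s}$. By \eqref{eq:post} and $N\ge1$,
\[
\Prob(|S'|>m\mid\mathcal I)\le\Xi(\nu+\tau),
\]
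which tends to $0$ in probability. Hence $\Prob(C'=C^*)\to1$.

\section{Necessity of Theorem~\ref{th:local}}\label{ap:nec}

Exact recovery clearly implies weak recovery. Suppose $B>0$, and put $c=B/2$ and $L=L_{K-1}$. Choose $\theta$ with
\[
\mu_1(L<\theta)\le c/K\le\mu_1(L\le\theta).
\]
The definition of $B$ gives $K\mu_1(L<\theta)+(n-K)\mu_0(L\ge\theta)\ge B$. Hence $(n-K)\mu_0(L\ge\theta)\ge c$, and in particular $\theta$ is finite.

By Lemma~\ref{le:var}, with probability at least $c/(c+2)$ some member $i$ has $J(\{i\})\le\theta$. Take the first such $i$; this choice is $\mathcal I$-measurable. Given $\mathcal I$, the scores $Z_j+W(\{j\},C^*\setminus\{i\})$ of the outside nodes $j$ are i.i.d., each with the law of $L$ under $\mu_0$. One of them is at least $\theta$ with probability at least $1-e^{-c}$. Exchanging that node with $i$ does not decrease the likelihood, so $N\ge2$. By Lemma~\ref{le:plant}(b), every estimator satisfies
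\[
P_e\ge\frac{B}{2(B+4)}\big(1-e^{-B/2}\big).
\]
Thus exact recovery requires $B\to0$.

\section{Sufficiency of Theorem~\ref{th:local}}\label{ap:suff}

By \eqref{eq:R}, weak recovery gives $\Prob(|S'|>\epsilon K)\le R/\epsilon\to0$ for every fixed $\epsilon>0$.

\subsection{Condition (a)}
Take $m=K-\lfloor(1-\delta)K\rfloor\ge\delta K$. By Lemma~\ref{le:compare}, $B_{K-m}(\nu+\log\frac Km)\le B_{K-m}(\nu)/\delta\to0$. Lemma~\ref{le:reveal} gives $\Prob(1\le|S'|\le m)\to0$, and so $\Prob(C'=C^*)\to1$.

\subsection{Condition (b)}
Assume $h<3\log n$. Put $\epsilon=\kappa/12$ and $m_0=\lceil K/\log n\rceil$. For $1\le s\le\epsilon K$, use $m=\max\{s,m_0\}$ in Lemma~\ref{le:reveal}. We have $K/m\le\log n$ and $(m-1)d\le hm/K$. Lemma~\ref{le:compare} and $s!\ge(s/e)^s$ then give
\begin{equation}\label{eq:tail}
\Prob(|S'|=s)\le2\Big[\frac{2e^2B\,n^{6m/K}\log n}{s}\Big]^s .
\end{equation}
For $s\le m_0$ and large $n$, $n^{6m/K}\le e^{12}$, so the bracket is $O(B\log n/s)$. For $m_0<s\le\epsilon K$ we have $n^{6m/K}\le n^{\kappa/2}$ and $s\ge n^\kappa/\log n$, so the bracket is $O(Bn^{-\kappa/2}\log^2n)$. If $B\log n\to0$, the bracket tends to $0$ uniformly in $s$. Hence $\Prob(C'=C^*)\to1$.

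\subsection{Condition (c)}
Again assume $h<3\log n$. Since $B\to0$, the bracket in \eqref{eq:tail} tends to $0$ uniformly over $\log n<s\le\epsilon K$. Therefore $|S'|\le\log n$ with probability tending to one.

We claim that, with probability tending to one, $C^*$ has strictly larger likelihood than every other $K$-set $C$ with $|C^*\setminus C|\le\log n$. By equality in law, the same then holds for $C'$. Together these facts force $C'=C^*$.

To prove the claim, condition on $C^*$. For $S\subseteq C^*$ and $T\subseteq[n]\setminus C^*$, put
\[
\Psi(S,T)=F_\nu(S)+\log\Gamma(S,T)-\nu|T| .
\]
When $|S|=|T|$, this is the LLR of $(C^*\setminus S)\cup T$ against $C^*$. If the claim fails, there is a pair $(S,T)\ne(\emptyset,\emptyset)$ with $|S|,|T|\le\log n$ and $\Psi(S,T)\ge0$. Choose one that is minimal under inclusion; the two sizes may now differ. Removing nodes from $S$ or $T$ cannot increase $\Psi$. With $C_0=C^*\setminus S$, define
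\[
a_i=\nu-Z_i-W(\{i\},C_0)\quad(i\in S),\qquad b_j=Z_j+W(\{j\},C_0)-\nu\quad(j\in T).
\]
These numbers are finite, since $\Psi(S,T)\ge0$.

Removing $i$ from $S$ changes $\Psi$ by $W(\{i\},T)-a_i$. Hence
\[
\min\{a_i,0\}+\sum_{j\in T}W_{ij}^-\ge0\qquad(i\in S).
\]
Removing all $j$ with $b_j<0$ from $T$ shows that
\[
\sum_{j\in T}\min\{b_j,0\}+\sum_{\{j,j'\}\subseteq T}W_{jj'}^+\ge0 .
\]
So for a fixed pair $(S,T)$, the indicator that it is such a minimal pair is at most
\[
\prod_{i\in S}\min\{1,e^{a_i}\}\ \prod_{j\in T}\min\{1,e^{b_j}\}\ \prod_{i\in S,\,j\in T}e^{W_{ij}^-}\prod_{\{j,j'\}\subseteq T}e^{W_{jj'}^+}.
\]
All these factors are independent. With $s=|S|$, the factors in the first two products have means $B_{K-s}(\nu)/K$ and $B_{K-s}(\nu)/(n-K)$, respectively. Since $sd=O(\log^2n/K)\to0$, Lemma~\ref{le:compare} gives $B_{K-s}(\nu)\le3B$ for large $n$.

Let $dQ/dP\le c_1$, and let $\mathrm{TV}$ be the total variation distance between $P$ and $Q$. The edges in the last two products have law $Q$, and
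\[
\E_Qe^{W^+}\le1+\mathrm{TV},\qquad \E_Qe^{W^-}=1+\int\frac{dQ}{dP}\,(dQ-dP)^+\le1+c_1\mathrm{TV}.
\]
By Le Cam's inequality \cite[Lemma 2.3]{Tsy}, $\mathrm{TV}\le\sqrt{2d}=O(\sqrt{\log n/K})$. There are at most $2\log^2n$ such factors, so their product has mean at most $1+o(1)$. Summing over pairs, the claim fails with probability at most
\[
(1+o(1))\sum_{(s,r)\ne(0,0)}\frac{(3B)^{s+r}}{s!\,r!}=(1+o(1))(e^{6B}-1)\to0 .
\]

\section{Proofs of Corollaries~\ref{co:chernoff} and~\ref{co:regime}}\label{ap:cor}

We first show that $\bar Be^{-O(\sqrt h)}\le B\le\bar B$. The upper bound follows from $\min\{1,e^x\}\le e^{\lambda x}$.

For the lower bound, fix a finite value of $Z$ and put $\theta=\nu-Z$. Let $X$ be a sum of $K-1$ copies of $W$ under $P$. Let $\lambda$ minimize $\lambda\theta+\psi(\lambda)$ on $[0,1]$. Write $\tilde\E$ for expectation under the tilted law with density $e^{-\lambda X-\psi(\lambda)}$. With $\chi(x)=\lambda x^++(1-\lambda)x^-$,
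\[
\E\min\{1,e^{\theta-X}\}=e^{\lambda\theta+\psi(\lambda)}\,\tilde\E e^{-\chi(\theta-X)} .
\]
The derivative of $\lambda\theta+\psi(\lambda)$ is $\theta-\tilde\E X$. So optimality of $\lambda$ gives $\chi(\theta-\tilde\E X)=0$, also when $\lambda$ is an endpoint. As $\chi$ is $1$-Lipschitz, Jensen's inequality bounds the last factor below by $\exp(-\tilde\E|X-\tilde\E X|)$. Since $W$ is bounded and $d\ge1-e^{-d}=\frac12\E_P(1-e^{-W/2})^2$, the tilted variance of $X$ is $O((K-1)\E_PW^2)=O(h)$. Averaging over $Z$ proves the lower bound.

Suppose $\bar B\le n^{-c}$ for some fixed $c>0$, and assume $h<3\log n$. By Lemma~\ref{le:compare}, $B_{\lfloor(1-\delta)K\rfloor}(\nu)\le2n^{12\delta}B$. This tends to $0$ for small $\delta$, so Theorem~\ref{th:local}(a) applies. Suppose instead that $\bar B\ge n^c$ along a subsequence. Taking $\lambda=\frac12$ shows that $\bar B\le ne^{-h}$, so $h\le\log n$ along that subsequence. Then $B\not\to0$. This proves Corollary~\ref{co:chernoff}.

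In Corollary~\ref{co:regime} we have $\nu=O(\log\log n)$ and $KD(P\|Q)=\Theta(\log n)$. Thus $\gamma=\infty$, and weak recovery is possible by Theorem~\ref{th:formula}. Uniformly in $\lambda$,
\[
\psi(\lambda)=-\rho\big[(1-\lambda)a+\lambda b-a^{1-\lambda}b^\lambda\big]\log n+o(\log n).
\]
Outcome $\ell$ contributes $K\inf_\lambda V(\ell)^{1-\lambda}U(\ell)^\lambda e^{\lambda\nu+\psi(\lambda)}$ to $\bar B$. This is at most $\min\{KV(\ell),nU(\ell)\}$, so the omitted outcomes contribute $n^{-\omega(1)}$. Hence $\log\bar B/\log n\to1-E^*$, and Corollary~\ref{co:chernoff} applies.

\section{Proof of Proposition~\ref{pr:sharp}}\label{ap:sharp}

(i) Let $p=1$, and define $q$ by $(n-K)q^{K-1}=1/\log n$. Put $\Lambda=(K-1)\log(1/q)\sim\log n$. Then $B=Ke^{\nu-\Lambda}=1/\log n$. Weak recovery is possible by Theorem~\ref{th:formula}, with $\gamma=3$ and $\xi=0$.

Outside nodes are independently adjacent to exactly $K-1$ members. The expected number of such nodes is $(n-K)K(1-q)q^{K-1}\to1$. Each of them creates a second $K$-clique. Hence $\liminf\Prob(N\ge2)\ge1-1/e$, and exact recovery is impossible by Lemma~\ref{le:plant}(b).

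For $\theta=\nu+\log\log n-t_n$ we have $Ke^{\theta-\Lambda}=e^{-t_n}$. Since $J(S)=\Lambda e(S)/(K-1)$,
\[
\Xi(\theta)\le\sum_{s=1}^K\Big[e^{1-t_n}\,\frac{e^{\Lambda s/(2K)}}{s}\Big]^s .
\]
The function $e^{\Lambda s/(2K)}/s$ is log-convex in $s$. For large $n$ it is at most $2$ at $s=1$ and at $s=K$, and hence on all of $[1,K]$. Thus $\Xi(\theta)\to0$.

(ii) Put $\eta=(\log K/\nu)^{1/4}$, which tends to $0$. Let $q=1/2$, and choose $p>1/2$ so that $(K-1)D=(1+\eta/4)\nu$, where $D=D(P\|Q)$. Then $p\to1/2$. Each label is revealed with probability $1-\eta$ and erased otherwise. The revealed labels alone achieve weak recovery.

Let $X$ be a sum of $K-1$ copies of $W$ under $P$. By \eqref{eq:mgf} with $w=2$ and the Chernoff bound, there is $c>0$ with
\[
B\le K\big[\Prob(X\le(1+\eta/8)\nu)+e^{-\eta\nu/8}\big]\le2Ke^{-c\eta^2\nu}.
\]
This tends to $0$, because $\eta^2\nu=\sqrt{\nu\log K}\gg\log K$.

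Let $S$ be the set of members whose label is erased. Since $\eta K\to\infty$, we have $|S|=(1+o_{\Prob}(1))\eta K$. Given $S$, the variable $J(S)$ has variance $O(|S|\nu)$ and mean
\[
D\,e(S)=|S|\nu\big(1-\eta/4+o_{\Prob}(\eta)\big).
\]
With $t_n=\eta\nu/8\to\infty$, it follows that $F_{\nu-t_n}(S)=(\frac18+o_{\Prob}(1))|S|\eta\nu\to\infty$ in probability. By Theorem~\ref{th:exact}, exact recovery is impossible.

\end{document}
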